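\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[left=2.65cm,right=2.65cm,top=3cm,bottom=3cm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\divg}{div}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\numberwithin{equation}{section}

\title[Double-phase problems via convexity and linking]{Existence for double-phase problems\\ via convexity and linking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Perera and Squassina on nontrivial solutions of superlinear double-phase problems. Its three cases are treated together. Convexity yields two index estimates near the origin, and one linking argument concludes, without critical groups or regularity theory for the double-phase operator.
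\end{abstract}

\maketitle

\section{Introduction}

The double-phase energy
\[
u\mapsto\int_\Omega \HH(x,|\nabla u|)\,dx,\qquad \HH(x,t)=t^p+a(x)\,t^q,
\]
has $p$-growth where the weight $a\ge0$ vanishes and $q$-growth elsewhere. It goes back to Zhikov's work on homogenization \cite{Z} and is a basic example in Marcellini's theory of integrals with nonstandard growth \cite{M}. See \cite{CM} for the regularity of its minimizers and \cite{CS} for the associated eigenvalue problem.

This note concerns the Dirichlet problem
\begin{equation}\label{P}\tag{$P$}
\left\{\begin{aligned}
-\divg\big(|\nabla u|^{p-2}\nabla u+a(x)|\nabla u|^{q-2}\nabla u\big)&=f(x,u)&&\text{in }\Omega\\
u&=0&&\text{on }\partial\Omega
\end{aligned}\right.
\end{equation}
in a bounded Lipschitz domain $\Omega\subset\R^N$, $N\ge2$. We always assume that $a:\overline\Omega\to[0,\infty)$ is Lipschitz continuous and that
\begin{equation}\label{exp}
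1<p<q<N,\qquad q/p<1+1/N,\qquad q<r<p^*=Np/(N-p).
\end{equation}
Perera and Squassina \cite{PS} considered the nonlinearity
\begin{equation}\label{model}
f(x,t)=\lambda|t|^{p-2}t+|t|^{r-2}t+h(x,t),\qquad |h(x,t)|\le C\big(|t|^{\rho-1}+|t|^{\sigma-1}\big),
\end{equation}
where $\lambda\in\R$, $h$ is a Carath\'eodory function and $p<\sigma<\rho<r$. Here and below, conditions involving $x$ are required for a.a.\ $x\in\Omega$. Put $G(x,t)=|t|^r/r+\int_0^th(x,\tau)\,d\tau$, and denote by $(\lambda_k)$ the eigenvalues of the $p$-Laplacian given by the cohomological index, see \eqref{eig}. Their main result reads as follows.

\begin{theorem}[\cite{PS}]\label{main}
Let $f$ be as in \eqref{model}, and suppose that one of the following holds:
\begin{enumerate}
\item $\lambda\notin\{\lambda_k\}_{k\ge1}$;
\item there is $\delta>0$ such that $G(x,t)\le0$ for $|t|\le\delta$;
\item there are $s\in(p,q)$ and $c>0$ such that $G(x,t)\ge c|t|^s$ for all $t\in\R$.
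\end{enumerate}
Then \eqref{P} has a nontrivial weak solution in $W^{1,\HH}_0(\Omega)$.
\end{theorem}

We obtain all three cases from one statement, which also allows resonance at two consecutive eigenvalues at once. Write $F(x,t)=\int_0^tf(x,\tau)\,d\tau$.

\begin{theorem}\label{general}
Let $f$ be a Carath\'eodory function such that, for some $\theta\in(q,r]$ and $c,C>0$,
\begin{equation}\label{growth}
|f(x,t)|\le C(|t|^{r-1}+1),\qquad c|t|^\theta-C\le\theta F(x,t)\le tf(x,t)+C\qquad\forall t\in\R.
\end{equation}
Suppose that there are an integer $k\ge0$, $s\in(p,q)$ and $c,\delta>0$ such that
\begin{equation}\label{zero}
\frac{\lambda_k}{p}|t|^p+c|t|^s\le F(x,t)\le\frac{\lambda_{k+1}}{p}|t|^p\qquad\text{for }|t|\le\delta,
\end{equation}
the first inequality being omitted if $k=0$. Then \eqref{P} has a nontrivial weak solution in $W^{1,\HH}_0(\Omega)$.
\end{theorem}

The proof in \cite{PS} follows the Morse theoretic scheme of \cite{DLP}; see \cite[Theorem 2.30]{MP} for a recent abstract version and \cite{PRR} for a Robin problem. It uses the homotopy invariance of critical groups, $L^\infty$ estimates for the double-phase equation, a cohomological local splitting, the exact index of the sublevel sets of the Rayleigh quotient, a theorem of Palais on dense subspaces, the second deformation lemma, and a cone of regular functions constructed in \cite{DL}. We need none of these. Apart from textbook facts, we use only the definition of $\lambda_k$ and three basic properties of the index. On the other hand, we do not compute critical groups.

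The main point is that each index estimate near the origin reduces to finding, for one function at a time, a competitor in a convex set. A partition of unity then assembles the competitors into an odd map. For the upper estimate the competitor is a truncation, and for the lower one it minimizes the $p$-energy on a hyperplane. The lower estimate also settles a point at the boundary. In \cite{PS} the $q$-energy is controlled by a $C^1$ bound, but on Lipschitz domains such bounds are in general only interior ones. Proposition \ref{higher} gives the global bound that is needed.

Several ingredients are borrowed. The selection argument is Browder's \cite{B}, and odd partitions of unity were combined with convexity in the study of $\lambda_k$ in \cite{DM}. The inverse of the $p$-Laplacian was used in \cite{DL} to regularize sets of given index. Proposition \ref{higher} is an estimate of known type, proved here by an averaged form of Savar\'e's localized translations \cite{Sa}, and Lemma \ref{level} is a variant of Stampacchia's level set argument \cite{St}. The final argument adapts the suspension and piercing construction of \cite[Theorem 2.2]{YP}, which goes back to \cite{PSz}, to a local linking in the spirit of \cite{LW}.

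\section{Preliminaries and proof}

Until Section \ref{end} we assume the hypotheses of Theorem \ref{general}. The letters $c$ and $C$ denote positive constants that may change from line to line, $\|\cdot\|_m$ is the norm of $L^m(\Omega)$, and $p'=p/(p-1)$.

\subsection{Variational setting}

Let
\[
I(u)=\int_\Omega|\nabla u|^p\,dx,\qquad J(u)=\int_\Omega|u|^p\,dx,\qquad Q(u)=\int_\Omega a(x)|\nabla u|^q\,dx.
\]
The space $W=W^{1,\HH}_0(\Omega)$ is the completion of $C_0^\infty(\Omega)$ under $\|u\|_\HH+\|\nabla u\|_\HH$, where $\|u\|_\HH=\inf\{\tau>0:\int_\Omega\HH(x,|u|/\tau)\,dx\le1\}$. Since $\|u\|_\HH\le C\|u\|_q\le C\|\nabla u\|_p$, and $\|\nabla u\|_\HH=1$ means $I(u)+Q(u)=1$, an equivalent norm on $W$ is
\[
\|u\|=I(u)^{1/p}+Q(u)^{1/q}.
\]
We write $B_R=\{u\in W:\|u\|\le R\}$. The map $u\mapsto(\nabla u,a^{1/q}\nabla u)$ identifies $W$ with a closed subspace of $L^p\times L^q$, so $W$ is reflexive. Moreover,
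\[
W^{1,q}_0(\Omega)\hookrightarrow W\hookrightarrow W^{1,p}_0(\Omega)\hookrightarrow L^r(\Omega),
\]
and the last embedding is compact. By the continuity of Nemytskii operators, the functional
\[
\Phi(u)=E(u)-\int_\Omega F(x,u)\,dx,\qquad E=\frac Ip+\frac Qq,
\]
is of class $C^1$ on $W$. Its critical points are the weak solutions of \eqref{P}. From \eqref{growth} we get
\begin{equation}\label{AR}
\theta\,\Phi(u)-\langle\Phi'(u),u\rangle\ge\Big(\frac\theta q-1\Big)\big(I(u)+Q(u)\big)-C.
\end{equation}

\subsection{Palais-Smale condition}

The following argument is standard.

\begin{proposition}[Compactness]\label{PS}
If $\Phi(u_j)$ is bounded and $\Phi'(u_j)\to0$, then $(u_j)$ has a convergent subsequence.
\end{proposition}

\begin{proof}
By \eqref{AR}, $\|u_j\|^p\le C(1+\|u_j\|)$. So along a subsequence $u_j\to u$ weakly in $W$ and strongly in $L^r(\Omega)$, and then $\langle E'(u_j),u_j-u\rangle\to0$ by \eqref{growth}. Since $E$ is convex, this gives $\limsup E(u_j)\le E(u)$. Both $I$ and $Q$ are weakly lower semicontinuous, so $I(u_j)\to I(u)$ and $Q(u_j)\to Q(u)$. The uniform convexity of $L^p$ and $L^q$ now yields $u_j\to u$ in $W$.
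\end{proof}

\subsection{Regularity estimates}

The two estimates of this subsection involve only the $p$-energy.

\begin{proposition}[Higher integrability]\label{higher}
If $v\in W^{1,p}_0(\Omega)$ is a weak solution of $-\Delta_pv=g$ with $g\in L^{p'}(\Omega)$, then $v\in W^{1,q}_0(\Omega)$ and $\|\nabla v\|_q\le C\|g\|_{p'}^{1/(p-1)}$.
\end{proposition}

\begin{proof}
By homogeneity we may assume $\|g\|_{p'}\le1$, so that $\|v\|_p+\|\nabla v\|_p\le C$. Extend $v$ by zero. Since $\partial\Omega$ is locally a Lipschitz graph, there are finitely many nonnegative $\chi_j\in C_0^\infty(\R^N)$ with $\sum\chi_j=1$ on $\overline\Omega$, and vectors $\xi_j$, such that for all small $\eps>0$ the open ball $B(x+\eps\xi_j,\eps)$ misses $\Omega$ whenever $x\in\partial\Omega\cap\operatorname{supp}\chi_j$. Put
\[
v_j(x)=\fint_{B(x+\eps\xi_j,\eps)}v\,dy,\qquad w=\sum_j\chi_jv_j.
\]
The function $w$ is Lipschitz and vanishes on $\partial\Omega$, so $w\in W^{1,p}_0(\Omega)$. We claim that
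\begin{equation}\label{smooth}
\|w-v\|_p\le C\eps,\qquad\|\nabla w\|_\infty\le C\eps^{-N/p},\qquad I(w)\le I(v)+C\eps.
\end{equation}
The first two bounds follow from $\|v_j-v\|_p\le C\eps\|\nabla v\|_p$ and H\"older's inequality. For the third, $\sum\nabla\chi_j=0$ in $\Omega$, so there
\[
\nabla w=\sum_j\chi_j\nabla v_j+\sum_j(v_j-v)\nabla\chi_j.
\]
The second sum is $O(\eps)$ in $L^p(\Omega)$, while Jensen's inequality and Fubini's theorem give
\[
\int_\Omega\Big|\sum_j\chi_j\nabla v_j\Big|^pdx\le\sum_j\int_\Omega|\nabla v(y)|^p\fint_{B(y-\eps\xi_j,\eps)}\chi_j(x)\,dx\,dy\le I(v)+C\eps.
\]
This proves \eqref{smooth}.

Test the equation with $v-w$ and add $(I(w)-I(v))/p$. By \eqref{smooth},
\[
\int_\Omega\Big(\frac1{p'}|\nabla v|^p+\frac1p|\nabla w|^p-|\nabla v|^{p-1}|\nabla w|\Big)dx\le C\eps.
\]
By Young's inequality and its equality case, the integrand is nonnegative, and it is at least $c|\nabla v|^p$ where $|\nabla v|\ge2|\nabla w|$. Choosing $\eps$ to be a suitable multiple of $L^{-p/N}$, we obtain
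\[
\int_{\{|\nabla v|>L\}}|\nabla v|^p\,dx\le C\min\{1,L^{-p/N}\}
\]
for large $L$, hence for all $L>0$. Multiply by $L^{q-p-1}$ and integrate over $(0,\infty)$. Since $0<q-p<p/N$, the result is $\|\nabla v\|_q\le C$. Finally, $v\in L^q(\Omega)$ and $v$ has zero trace, so $v\in W^{1,q}_0(\Omega)$.
\end{proof}

\begin{lemma}[Choice of a level]\label{level}
Given $b,d>0$, there is $R>0$ with the following property. If $u\in W^{1,p}_0(\Omega)$ and $\|\nabla u\|_p\le R$, then for some $\ell\in[0,d]$ the function $w_\ell=(|u|-\ell)_+$ satisfies
\[
I(w_\ell)\ge b\int_\Omega(w_\ell+w_\ell^r)\,dx.
\]
\end{lemma}

\begin{proof}
Suppose that the inequality fails for all $\ell\in[0,d]$, and put $y(\ell)=\int_\Omega w_\ell\,dx$. For small $R$, Sobolev's inequality gives $b\|w_\ell\|_r^r\le CR^{r-p}I(w_\ell)\le I(w_\ell)/2$. Hence $I(w_\ell)<2b\,y(\ell)$, and in particular $y>0$ on $[0,d]$. The function $y$ is Lipschitz, with $-y'(\ell)=|\{|u|>\ell\}|$ a.e. By the H\"older and Sobolev inequalities,
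\[
y\le\|w_\ell\|_{p^*}(-y')^{1-1/p^*}\le Cy^{1/p}(-y')^{1-1/p^*}.
\]
Thus $1\le-Cy^{-\kappa}y'$ with $\kappa=(1-1/p)/(1-1/p^*)\in(0,1)$. Integrating over $[0,d]$ gives $d\le Cy(0)^{1-\kappa}\le CR^{1-\kappa}$, which is false for small $R$.
\end{proof}

\subsection{Index estimates at zero}

Let $i$ be the $\Z_2$-cohomological index of Fadell and Rabinowitz \cite{FR}. It is defined for paracompact spaces with a free involution $z\mapsto-z$, such as symmetric subsets of a normed space that miss the origin, and it vanishes exactly on the empty set. We use the following properties (see \cite[Proposition 2.12]{PAO} or \cite[Proposition 2.1]{YP}).
\begin{itemize}
\item \emph{Monotonicity.} If there is an odd continuous map $A\to A'$, then $i(A)\le i(A')$.
\item \emph{Stability.} If $A$ is compact, then $i(SA)=i(A)+1$. The suspension $SA$ is $A\times[-1,1]$ with each end collapsed to a point and with the involution $(u,\tau)\mapsto(-u,-\tau)$. By convention $S\emptyset$ is a pair of antipodal points.
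\item \emph{Piercing.} Let $S$ be compact, and give $S\times[0,1]$ the involution $(z,t)\mapsto(-z,t)$. If it is the union of closed symmetric sets $Z_0\supset S\times\{0\}$ and $Z_1\supset S\times\{1\}$, then $i(Z_0\cap Z_1)\ge i(S)$.
\end{itemize}
The eigenvalues in Theorem \ref{main} are
\begin{equation}\label{eig}
\lambda_k=\inf\Big\{\sup_{u\in M}\frac{I(u)}{J(u)}:M\subset W^{1,p}_0(\Omega)\setminus\{0\}\text{ symmetric},\ i(M)\ge k\Big\},\qquad k\ge1.
\end{equation}
In \cite{PS} the sets $M$ lie in $\{I=1\}$, which gives the same numbers by radial projection. The sequence $(\lambda_k)$ is positive, nondecreasing and unbounded \cite{PAO}.

\begin{lemma}[Odd selections]\label{select}
Let $K$ be a compact symmetric subset of a normed space and let $Y$ be a normed space. For $u\in K$ let $\Gamma(u)\subset Y$ be nonempty and convex, with $\Gamma(-u)=-\Gamma(u)$. Suppose that $\{u\in K:v\in\Gamma(u)\}$ is open in $K$ for each $v\in Y$. Then there is an odd continuous map $P:K\to Y$ with $P(u)\in\Gamma(u)$ for all $u$.
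\end{lemma}

\begin{proof}
Cover $K$ by finitely many sets $\{u:v_j\in\Gamma(u)\}$ and take a subordinate partition of unity $(\pi_j)$. Then $P_0(u)=\sum\pi_j(u)v_j\in\Gamma(u)$, and $P(u)=(P_0(u)-P_0(-u))/2$ is as required.
\end{proof}

We can now estimate the index of the set $U=\{u\in W:\Phi(u)<0\}$ near the origin from both sides.

\begin{theorem}[Index at $0$]\label{index}
Let $k$ be as in \eqref{zero}.
\begin{enumerate}
\item There is $R>0$ such that every compact symmetric set $K\subset(U\cup(-U))\cap B_R$ has $i(K)\le k$.
\item For every $\eps>0$ there is a compact symmetric set $A\subset U\cap B_\eps$ with $i(A)\ge k$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $d=\delta/2$. By \eqref{growth} and \eqref{zero}, if $C_1$ is large then $F(x,t)$ lies below the even convex $C^1$ function
\[
F_*(t)=\frac{\lambda_{k+1}}p|t|^p+C_1(|t|-d)_+^r
\]
for all $t$. Fix $b$ such that $pF_*'(d+\tau)\le b(1+\tau^{r-1})$ for $\tau\ge0$, and take $R$ from Lemma \ref{level}. For $u\in K$ define
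\[
\Gamma(u)=\Big\{v\in W^{1,p}_0(\Omega):|v|\le d,\ \ \frac{I(v)}p<\int_\Omega\big[F_*(u)+F_*'(u)(v-u)\big]dx\Big\}.
\]
To see that this convex set is nonempty, take $\ell$ from Lemma \ref{level} and let $v=\max\{-\ell,\min\{u,\ell\}\}$. Then $|u-v|=w_\ell$ and $I(v)=I(u)-I(w_\ell)$. Since $|u|\le d+w_\ell$, the choice of $b$ gives $I(w_\ell)/p\ge\int_\Omega|F_*'(u)|\,w_\ell\,dx$. Also $I(u)/p<\int_\Omega F_*(u)\,dx$, because $u$ or $-u$ lies in $U$. Hence $v\in\Gamma(u)$.

The integral in the definition of $\Gamma(u)$ depends continuously on $u$, so Lemma \ref{select} gives an odd continuous selection $P:K\to W^{1,p}_0(\Omega)$. As $F_*$ is convex, every $v\in\Gamma(u)$ satisfies
\[
I(v)<p\int_\Omega F_*(v)\,dx=\lambda_{k+1}J(v).
\]
So the compact set $P(K)$ misses $0$, and $I/J$ is bounded on it by a constant less than $\lambda_{k+1}$. By monotonicity and \eqref{eig}, $i(K)\le i(P(K))\le k$.

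(2) If $k=0$, take $A=\emptyset$. Otherwise let $t>0$ be so small that $\mu=t^{q-p}<1/2$. The constants below do not depend on $t$. Give
\[
K=\{u\in W^{1,p}_0(\Omega):J(u)=1,\ I(u)\le\lambda_k+\mu\}
\]
the topology of $L^p(\Omega)$, in which it is compact. By \eqref{eig}, $u\mapsto u/\|u\|_p$ maps some set of index at least $k$ into $K$, so $i(K)\ge k$.

For $u\in K$, let $v$ minimize $I$ over the hyperplane $\{v\in W^{1,p}_0(\Omega):\int_\Omega|u|^{p-2}uv\,dx=1\}$, which contains $u$. Then $I(v)\le\lambda_k+\mu$ and $-\Delta_pv=I(v)|u|^{p-2}u$. The right-hand side has $L^{p'}$ norm at most $\lambda_k+1$. By Proposition \ref{higher} there is therefore $C_2$, independent of $u$ and $t$, such that the convex set
\[
\Gamma(u)=\Big\{v\in W^{1,q}_0(\Omega):I(v)\le\lambda_k+\mu,\ \ \|\nabla v\|_q\le C_2,\ \ \int_\Omega|u|^{p-2}uv\,dx>1-\mu\Big\}
\]
is nonempty. The last integral depends continuously on $u\in K$, so Lemma \ref{select} gives an odd continuous selection $P:K\to W^{1,q}_0(\Omega)$.

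For $v\in P(K)$, H\"older's inequality gives $\|v\|_p>1-\mu$. Hence $I(v)-\lambda_kJ(v)\le C\mu$ and $\|v\|_s\ge c$, while $\|v\|+\|v\|_r\le C$. By \eqref{growth} and \eqref{zero}, $F(x,\tau)\ge\lambda_k|\tau|^p/p+c|\tau|^s-C|\tau|^r$ for all $\tau\in\R$. Consequently
\[
\Phi(tv)\le C(\mu t^p+t^q+t^r)-ct^s\le Ct^q-ct^s.
\]
Since $s<q$, the compact symmetric set $A=tP(K)$ lies in $U\cap B_\eps$ for small $t$, and $i(A)\ge i(K)\ge k$.
\end{proof}

\subsection{Nontrivial solutions}

We first record the behavior of $\Phi$ at infinity.

\begin{lemma}\label{infty}
There is $\alpha<0$ such that $\Phi^\alpha=\{\Phi\le\alpha\}$ is nonempty and each compact set $K\subset\Phi^\alpha$ can be contracted to a point in $\Phi^\alpha$.
\end{lemma}

\begin{proof}
By \eqref{AR} we can choose $\alpha<0$ such that $\langle\Phi'(u),u\rangle<0$ on $\Phi^\alpha$. Then $t\Phi^\alpha\subset\Phi^\alpha$ for $t\ge1$. By \eqref{growth}, $\Phi(tu)\to-\infty$ as $t\to\infty$, uniformly on compact subsets of $W\setminus\{0\}$. The unit sphere of $W$ is not compact, so it contains a point $u_0$ with $-u_0\notin\{u/\|u\|:u\in K\}$. The segments from $u_0$ to the points of $K$ form a compact set $K'\subset W\setminus\{0\}$, and $LK'\subset\Phi^\alpha$ for some $L\ge1$. Now dilate $K$ to $LK$ and slide it to $Lu_0$ along the dilated segments.
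\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Suppose that $\Phi$ has no critical point in $W\setminus\{0\}$. Normalizing a pseudo-gradient field \cite[Lemma 2.2]{W}, we get a locally Lipschitz field $V$ on $W\setminus\{0\}$ with $\|V\|=1$ and $\langle\Phi'(u),V(u)\rangle\ge\|\Phi'(u)\|/2$. The flow of $\dot\eta=-\|\eta\|V(\eta)$ satisfies $e^{-t}\|u\|\le\|\eta(t,u)\|\le e^t\|u\|$. It is therefore defined for all $t\ge0$, and it extends continuously by $\eta(t,0)=0$. The functional $\Phi$ does not increase along it. By Proposition \ref{PS}, for all $\eps,M>0$ there is $m(\eps,M)>0$ such that
\begin{equation}\label{rate}
\frac d{dt}\Phi(\eta)\le-m(\eps,M)\qquad\text{whenever }\|\eta\|\ge\eps\text{ and }|\Phi(\eta)|\le M.
\end{equation}
Take $R$ from Theorem \ref{index}(1) and let $\Sigma=\{u\in W:\|u\|=R,\ \Phi(u)\ge0\}$.

\smallskip
\noindent\emph{Step 1: avoiding $\Sigma$.} Fix $\eps\in(0,R/e)$ such that $\Phi<\min\{1,m(R/e,1)\}$ on $B_\eps$. Then
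\begin{equation}\label{small}
\eta(t,u)\notin\Sigma\qquad\text{if }u\in B_\eps\text{ and }t\ge0.
\end{equation}
Indeed, a trajectory going from $B_\eps$ to $\Sigma$ takes more than one unit of time. During the last unit it has $\|\eta\|\ge R/e$ and $0\le\Phi\le1$, so \eqref{rate} would make $\Phi$ negative at its endpoint. Next, for $M>0$,
\begin{equation}\label{long}
\eta(T,u)\notin\Sigma\qquad\text{if }\Phi(u)\le M\text{ and }T>M/m(\eps,M).
\end{equation}
Otherwise the trajectory would stay outside $B_\eps$ up to time $T$ by \eqref{small}, with $0\le\Phi\le M$, contrary to \eqref{rate}.

\smallskip
\noindent\emph{Step 2: a contraction in $U$.} Take $A\subset U\cap B_{\eps/2}$ from Theorem \ref{index}(2). Trajectories starting in $A$ remain in $\{\Phi\le\max_A\Phi\}$, which is bounded away from $0$. By \eqref{rate} the flow carries $A$ into $\Phi^\alpha$ in finite time, so by Lemma \ref{infty} the set $A$ can be contracted to a point in $U$. In other words, there is a continuous map $\gamma$ from the closed upper half $S^+$ of $SA$ into $U$ that is the identity on the equator $A$. If $A=\emptyset$, then $S^+$ is a point and $\gamma$ sends it to any point of $U$.

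\smallskip
\noindent\emph{Step 3: linking.} Let $M>0$ bound $\Phi$ on the compact set $\{t\gamma(z):z\in S^+,\ 0\le t\le1\}$, and fix $T>M/m(\eps,M)$. Choose a continuous $\chi:W\to[0,1]$ that equals $0$ on $B_{\eps/2}$ and $1$ outside $B_\eps$. Define
\[
\beta(z,t)=\eta\big(T\chi(t\gamma(z)),\,t\gamma(z)\big),\qquad(z,t)\in S^+\times[0,1].
\]
This map avoids $\Sigma$, by \eqref{small} if $t\gamma(z)\in B_\eps$ and by \eqref{long} otherwise. Moreover $\beta(z,0)=0$ and $\beta(z,1)\in U$. On the equator $\beta(u,t)=tu$ is odd in $u$, so the rule $\beta(-z,t)=-\beta(z,t)$ extends $\beta$ to an odd continuous map on $SA\times[0,1]$. The piercing property applies to
\[
Z_0=\{\|\beta\|\le R\},\qquad Z_1=\{\|\beta\|\ge R\}\cup(SA\times\{1\}),
\]
and gives $i(Z_0\cap Z_1)\ge i(SA)\ge k+1$.

If $(z,t)\in Z_0\cap Z_1$ and $z\in S^+$, then $t=1$ or $\|\beta(z,t)\|=R$, and in both cases $\beta(z,t)\in U$. Hence $\beta(Z_0\cap Z_1)$ is a compact symmetric subset of $(U\cup(-U))\cap B_R$. By monotonicity its index is at least $k+1$, which contradicts Theorem \ref{index}(1).
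\end{proof}

\subsection{Proof of Theorem \ref{main} completed}\label{end}

Let $f$ be as in \eqref{model}. As $|t|\to\infty$ we have $tf(x,t)/|t|^r\to1$ and $F(x,t)/|t|^r\to1/r$ uniformly in $x$, so \eqref{growth} holds with any $\theta\in(q,r)$. Also
\[
F(x,t)=\frac\lambda p|t|^p+G(x,t),\qquad G(x,t)=o(|t|^p)\quad\text{as }t\to0,\text{ uniformly in }x.
\]
So, for small $\delta$, the upper bound in \eqref{zero} holds whenever $\lambda<\lambda_{k+1}$, and the lower bound holds with any $s\in(p,q)$ whenever $\lambda>\lambda_k$. Put $\lambda_0=-\infty$ and choose $k\ge0$ as follows.
\begin{itemize}
\item In case (1), take $\lambda_k<\lambda<\lambda_{k+1}$.
\item In case (2), take $\lambda_k<\lambda\le\lambda_{k+1}$. The upper bound follows from $G\le0$ near $t=0$.
\item In case (3), take $\lambda_k\le\lambda<\lambda_{k+1}$. The lower bound follows from $G\ge c|t|^s$.
\end{itemize}
In each case \eqref{zero} holds, and Theorem \ref{general} gives a nontrivial solution. \qed

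\begin{thebibliography}{99}

\bibitem{B} F.\,E. Browder, \emph{The fixed point theory of multi-valued mappings in topological vector spaces}, Math. Ann. \textbf{177} (1968), 283--301.

\bibitem{CS} F. Colasuonno, M. Squassina, \emph{Eigenvalues for double phase variational integrals}, Ann. Mat. Pura Appl. \textbf{195} (2016), 1917--1959.

\bibitem{CM} M. Colombo, G. Mingione, \emph{Regularity for double phase variational problems}, Arch. Ration. Mech. Anal. \textbf{215} (2015), 443--496.

\bibitem{DL} M. Degiovanni, S. Lancelotti, \emph{Linking solutions for $p$-Laplace equations with nonlinearity at critical growth}, J. Funct. Anal. \textbf{256} (2009), 3643--3659.

\bibitem{DLP} M. Degiovanni, S. Lancelotti, K. Perera, \emph{Nontrivial solutions of $p$-superlinear $p$-Laplacian problems via a cohomological local splitting}, Commun. Contemp. Math. \textbf{12} (2010), 475--486.

\bibitem{DM} M. Degiovanni, D. Mazzoleni, \emph{Optimization results for the higher eigenvalues of the $p$-Laplacian associated with sign-changing capacitary measures}, arXiv:1905.09563.

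\bibitem{FR} E.\,R. Fadell, P.\,H. Rabinowitz, \emph{Generalized cohomological index theories for Lie group actions with an application to bifurcation questions for Hamiltonian systems}, Invent. Math. \textbf{45} (1978), 139--174.

\bibitem{LW} S. Li, M. Willem, \emph{Applications of local linking to critical point theory}, J. Math. Anal. Appl. \textbf{189} (1995), 6--32.

\bibitem{M} P. Marcellini, \emph{Regularity and existence of solutions of elliptic equations with $p,q$-growth conditions}, J. Differential Equations \textbf{90} (1991), 1--30.

\bibitem{MP} C. Mercuri, K. Perera, \emph{Variational methods for scaled functionals with applications to the Schr\"odinger-Poisson-Slater equation}, arXiv:2411.15887.

\bibitem{PRR} N.\,S. Papageorgiou, V.\,D. R\u adulescu, D.\,D. Repov\v s, \emph{Existence and multiplicity of solutions for double-phase Robin problems}, arXiv:2006.01454.

\bibitem{PAO} K. Perera, R.\,P. Agarwal, D. O'Regan, \emph{Morse theoretic aspects of $p$-Laplacian type operators}, Math. Surveys Monogr. 161, Amer. Math. Soc., Providence, RI, 2010.

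\bibitem{PS} K. Perera, M. Squassina, \emph{Existence results for double-phase problems via Morse theory}, Commun. Contemp. Math. \textbf{20} (2018), 1750023; arXiv:1607.03609.

\bibitem{PSz} K. Perera, A. Szulkin, \emph{$p$-Laplacian problems where the nonlinearity crosses an eigenvalue}, Discrete Contin. Dyn. Syst. \textbf{13} (2005), 743--753.

\bibitem{Sa} G. Savar\'e, \emph{Regularity results for elliptic equations in Lipschitz domains}, J. Funct. Anal. \textbf{152} (1998), 176--201.

\bibitem{St} G. Stampacchia, \emph{Le probl\`eme de Dirichlet pour les \'equations elliptiques du second ordre \`a coefficients discontinus}, Ann. Inst. Fourier \textbf{15} (1965), 189--258.

\bibitem{W} M. Willem, \emph{Minimax theorems}, Birkh\"auser, Boston, 1996.

\bibitem{YP} Y. Yang, K. Perera, \emph{$N$-Laplacian problems with critical Trudinger-Moser nonlinearities}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{16} (2016), 1123--1138; arXiv:1406.6242.

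\bibitem{Z} V.\,V. Zhikov, \emph{Averaging of functionals of the calculus of variations and elasticity theory}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{50} (1986), 675--710.

\end{thebibliography}
\end{document}
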